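\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{tab}[lemma]{Table}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Tfive}{\mathrm{T5}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{Claim #1:}}
\newcommand{\pt}[1]{\item[\textbf{#1)}]}

\title{The number of minimal families on Del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal family on a surface is a covering family of rational curves of least possible degree.
On a Del Pezzo surface of degree one, the number of minimal families in $|-2K|$ was known to lie between 1 and 12, and to be 1 for a general surface.

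We show that this number is always $1+r$, where $r$ counts the reflections of the Weierstrass equation. Its possible values are exactly $1,2,3,4,5$ and $7$.
The sharp bound 7 extends to all weak Del Pezzo surfaces of degree one, and we compute the number in the 26 Weyl classes with reducible branching curve.

As an application, a weak Del Pezzo surface other than the plane has at most 2407 minimal families, and exactly one surface attains this bound.
\end{abstract}

\tableofcontents

\section{Introduction}

By a \emph{family} on a complex projective surface we mean an irreducible one-dimensional system of curves that covers the surface. Families with the same members are identified.
Given a polarization, a family of rational curves is \emph{minimal} if no family of rational curves has smaller degree.

Lubbes and Schicho \cite{LS} reduced the search for minimal families to geometrically ruled surfaces and weak Del Pezzo surfaces. Lubbes \cite{L1} then treated the latter.
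On a weak Del Pezzo surface of degree $K^2=1$, a minimal family has anticanonical degree 2 and self-intersection 0, 2 or 4. These are the types T2, T4 and T5 of \cite{L1}. The T5 families are the families of rational curves in $|-2K|$.

The main theorem of \cite{L1} is a table with the number of families of each type for each Weyl class, that is, for each configuration of $(-2)$-curves. For most classes of degree one its T5 entry is only an interval. When $-K$ is ample this interval is $[1,12]$. We therefore consider the following question.

\medskip\noindent\textbf{Problem 1.}
\textit{Find the number $\Tfive(X)$ of T5 families of a given weak Del Pezzo surface $X$ of degree one.}
\medskip

The anticanonical model of $X$ has an equation $y^2=x^3+f(t)x+g(t)$.
An involution of the $t$-line is a \emph{reflection} of $X$ if, in a suitable coordinate, it is $t\mapsto -t$ and both $f$ and $g$ are even. Let $r(X)$ be the number of reflections.
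Theorem~\ref{thm:main} solves Problem 1 for every Del Pezzo surface of degree one:
\[
\Tfive(X)=1+r(X)\in\{1,2,3,4,5,7\}.
\]
For example, consider
\[
X_*:\quad y^2=x^3+t^5+t.
\]
The six roots of $g$, including $\infty$, are the vertices of an octahedron. The reflections are the six half-turns about axes through midpoints of edges.
Each of them makes the branching curve a double cover of a plane cubic, and the tangent lines of that cubic give a T5 family. We will see that there is exactly one further family.

Theorem~\ref{thm:main} also solves Problem 1 for the 26 Weyl classes with reducible branching curve, where it corrects 18 entries of the table in \cite{L1}.
For singular irreducible branching curves we do not solve Problem 1 in general. We prove that $\Tfive(X)\le 6$, and Example~\ref{exm:A8} shows that the formula $1+r(X)$ can fail. The bound is enough to settle a second question completely.

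\medskip\noindent\textbf{Problem 2.}
\textit{Find the largest number of minimal families on a weak Del Pezzo surface other than the plane.}
\medskip

In \cite{L1} this number is bounded by 2412. By Theorem~\ref{thm:max} it equals 2407, and $X_*$ is the only extremal surface.

Testa \cite{T} proved that $\Tfive(X)=1$ for a general Del Pezzo surface of degree one, as part of his irreducibility theorem for spaces of rational curves.
Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} removed the generality assumption for classes of anticanonical degree at least 3, which leaves out the class $-2K$.
Our formula says that Testa's statement for $-2K$ holds precisely on the surfaces without reflections.

The description of T5 families by bitangent planes is due to Lubbes \cite{L1,L2}, as is the use of the bitangent correspondence to bound their number. Reducible branching curves are also studied in \cite{L2}.
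It is known that a cone which is doubly covered by a space curve contributes a component to its bitangent planes; see \cite{RS} for examples.
Our contribution is to show that, for a smooth branching curve, everything else is irreducible. The proof rests on a single 1-form on the correspondence, to which we apply the residue theorem and the trace map.

\section{Branching curves and reflections}

Let $X$ be a weak Del Pezzo surface of degree one. We recall some facts from chapter 8 of \cite{D}.
The anticanonical model of $X$ is a sextic
\[
y^2=F:=x^3+fx+g
\]
in $\PP(1,1,2,3)$. Here $f$ and $g$ are forms of degree 4 and 6 in $(s_0,s_1)$, unique up to linear substitution and rescaling of $x$ and $y$.
The system $|-2K|$ maps $X$ with degree 2 onto the quadric cone $\PP(1,1,2)\subset\PP^3$. This map is branched over the vertex and over the reduced \emph{branching curve} $C:F=0$.
It contracts the $(-2)$-curves onto the singular points of $C$. Thus $X$ is a Del Pezzo surface if and only if $C$ is smooth.

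We write binary forms as polynomials in $t=s_1/s_0$. A change of coordinate is a substitution in $\mathrm{SL}_2$, under which $x$ transforms as a quadratic form.
In local computations we take $t$ finite at the points concerned, unless we say otherwise.

Let $\Delta=4f^3+27g^2$. If $C$ is smooth, then $g\neq0$ and $\Delta$ has at least 6 distinct roots, so the next proposition applies.

\begin{proposition}\label{prp:refl}\textbf{(number of reflections)}

Suppose that $g\ne0$ and that $\Delta$ has at least 3 distinct roots in $\PP^1$.
\begin{itemize}
\pt{a} We have $r(X)\in\{0,1,2,3,4,6\}$, and $r(X)=6$ if and only if $X\cong X_*$.
\pt{b} If the reflections have a common fixed point, then $r(X)\le1$.
\pt{c} Each value in \textbf{a)} occurs for a Del Pezzo surface.
\end{itemize}
\end{proposition}

\begin{proof}
The reflections permute the roots of $\Delta$, so they generate a finite group $H\subset \mathrm{PGL}_2$. They form a union of conjugacy classes of $H$.
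A finite subgroup of $\mathrm{PGL}_2$ with a fixed point is cyclic, and this gives \textbf{b)}.

\claim{1} The product of two distinct reflections has order 2 or 3, and it is not a reflection.

We may write the product as $t\mapsto\zeta t$ with $\zeta\ne1$.
Each reflection lifts to a matrix of determinant $-1$ that fixes $f$ and $g$. The product of the two lifts multiplies $s_0^is_1^j$ by $\zeta^{(j-i)/2}$.
As $\Delta$ has at least 3 roots, $f$ or $g$ contains a monomial with $1\le|j-i|/2\le3$. So $\zeta$ has order 2 or 3.
If $\zeta=-1$, then $g$ is a nonzero odd polynomial, and $t\mapsto-t$ is not a reflection.

\claim{2} Assertions \textbf{a)} and \textbf{c)} hold.

The group $H$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral. Inspecting the generating unions of classes of involutions, we find that claim 1 leaves only the following cases:
\[
\begin{array}{c|cccccc}
H&1&\mathbf{Z}/2&(\mathbf{Z}/2)^2&S_3&S_3\times\mathbf{Z}/2&S_4\\\hline
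r(X)&0&1&2&3&4&6
\end{array}
\]
The orbits of $S_4$ on $\PP^1$ have size 6, 8, 12 or 24. So in the last case $f=0$ and the roots of $g$ form an octahedron, which means $X\cong X_*$.

If $f=0$ and $g$ is squarefree, then $C$ is smooth. The reflections are then the involutions that permute the roots of $g$ and fix none of them.
Take for $g$ a general sextic, a general even sextic, $t^5+ct^3+t$, $t^6+ct^3+1$, $t^6+1$ and $t^5+t$, with $c$ general.
By Bolza \cite{B}, the symmetry groups of their roots are the six groups above. These sextics give the six values of $r(X)$ in the same order.
\end{proof}

\section{T5 families}

Let $V$ be the vector space of binary quadratic forms. A plane that avoids the vertex cuts the cone in a conic $x=q$ with $q\in V$. We put
\[
G_q=q^3+fq+g.
\]
A plane through the vertex, or through a singular point of $C$, pulls back to a divisor on $X$ that is not integral.
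Any other plane pulls back to the curve $y^2=G_q$. This curve is integral and rational if and only if $G_q$ has exactly two roots of odd multiplicity.

Hence a T5 family is an irreducible curve $N\subset V$ whose general member avoids $\Sing C$ and satisfies $G_q=a^2b\neq0$, where $a,b\in V$ and $b$ is squarefree.
We call the family \emph{rational} if the curve $N$ is rational.

For a pair $(P,Q)$ of points of $C$, the subscripts 1 and 2 denote evaluation at $P$ and at $Q$. A dot denotes the derivative with respect to a local parameter of $N$. We put $\Omega=dt/F_x$.

\begin{lemma}\label{lem:tan}\textbf{(points of tangency)}

Let $N\subset V$ be an irreducible curve.
\begin{itemize}
\pt{a} If $N$ is a T5 family, then its general member is tangent to $C$ at exactly two points $P$ and $Q$. The values $t_1,t_2$ are distinct and nonconstant, $\dot q$ is proportional to $a=(t-t_1)(t-t_2)$, and
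\begin{equation}\label{eq:b}
b(t_1)\Omega_1+b(t_2)\Omega_2=0.
\end{equation}
\pt{b} If the general member of $N$ is tangent to $C$ at two smooth points, with $t_1,t_2$ distinct and nonconstant, then $N$ is a T5 family.
\end{itemize}
\end{lemma}

\begin{proof}
\claim{1} If the general member avoids $\Sing C$ and $G_q=a^2b\ne0$, then $ab$ is squarefree and $\dot q$ is proportional to $a$.

Near a general point of $N$ the multiplicities $m_i$ of the roots of $G_q$ are constant.
At a multiple root the conic is tangent to $C$ at a smooth point, so $F_x\neq0$ there.
The derivative $F_x(t,q)\dot q$ of $G_q$ vanishes to order at least $m_i-1$ at the $i$-th root. Hence so does the nonzero quadratic form $\dot q$.
It follows that $\sum(m_i-1)\le2$, and the multiplicities are $2,2,1,1$.

\claim{2} The lemma holds.

For \textbf{a)}, write $\dot q=ca$ with $c\neq0$. Differentiating $G_q=a^2b$ gives $2\dot ab+a\dot b=cF_x(t,q)$. At $t=t_1$ and $t=t_2$ this becomes
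\[
-2(t_1-t_2)b(t_1)\dot t_1=cF_x(P),\qquad 2(t_1-t_2)b(t_2)\dot t_2=cF_x(Q).
\]
So $t_1$ and $t_2$ are nonconstant, and \eqref{eq:b} holds.

For \textbf{b)}, tangency implies $\dot q(t_1)=\dot q(t_2)=0$. Thus $q(t_0)$ is nonconstant for every fixed $t_0$, and the general member avoids $\Sing C$. Now claim 1 applies.
\end{proof}

In the rest of this section $C$ is irreducible, with normalization $\tilde C$. Let $p=dx/dt$. A direct substitution shows that the rational function
\[
E=p_1+p_2-2\,\frac{x_1-x_2}{t_1-t_2}
\]
on $\tilde C\times\tilde C$ does not depend on the coordinate. It does not change when a quadratic form is added to $x$, and it vanishes doubly along the diagonal.
Suppose that $t_1\ne t_2$ and that $p_1,p_2$ are finite. Then $E=0$ if and only if some $q\in V$ has value $x_i$ and slope $p_i$ at $t_i$ for $i=1,2$. This $q$ is unique.

For a T5 family $N$, let $A$ be the normalization of the closure in $\tilde C\times\tilde C$ of the set of ordered pairs of points of tangency. It has one or two components, and $E=0$ on $A$.
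Exchanging $P$ and $Q$ defines an involution $\tau$ of $A$, and $\tilde N=A/\tau$ is the smooth projective model of $N$.
The two projections $\pi_1,\pi_2:A\to\tilde C$ are finite of the same degree $d(N)$.
Conversely, by Lemma~\ref{lem:tan}, any branch of $E=0$ on which $t_1,t_2$ are distinct and nonconstant belongs to exactly one T5 family.

A change of coordinate alters $p$ by a regular function, so the polar divisor $R$ of $p$ is well defined. It is bounded by the ramification divisor of the triple cover $t:\tilde C\to\PP^1$. We put $n=\deg R$.

\begin{lemma}\label{lem:deg}\textbf{(degrees and reflection families)}

Let $C$ be irreducible.
\begin{itemize}
\pt{a} We have $\sum_N d(N)\le n$, where $N$ runs over the T5 families.
\pt{b} The T5 families on which $t_2=-t_1$, for some coordinate $t$, correspond bijectively to the reflections. For such a \emph{reflection family}, $A$ is the graph of $(t,x)\mapsto(-t,x)$.
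\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be general, and let $P',P''$ be the other points of its fibre. The function $Q\mapsto E(P,Q)$ has polar divisor $R+P'+P''$ and a double zero at $P$. So it has at most $n$ further zeros, which gives \textbf{a)}.

If $f$ and $g$ are even, then $E$ vanishes on the graph of $(t,x)\mapsto(-t,x)$, so this graph defines a family.
Conversely, suppose $t_2=-t_1$. Then $\dot q$ is even, so the coefficient $c$ of $t$ in $q$ is constant, and $x_2=x_1-2ct_1$.
Thus $F(-t,x-2ct)$ vanishes on $C$ and must equal $F(t,x)$. The coefficient of $x^2$ shows that $c=0$. Hence $f$ and $g$ are even.
\end{proof}

\section{Families with loops}

In this section and the next, $C$ is smooth. It is then a canonical curve of genus 4.
Its holomorphic 1-forms are $(cx+z)\Omega$ with $c\in\mathbf{C}$ and $z\in V$, and $\Omega$ has no zeros where $t$ is finite.

The divisor $R$ is now the ramification divisor of $t$ and has degree 12. Near its support it is defined by $F_x$, and also by $w=1/p=-F_x/F_t$.
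A point of $R$ is \emph{simple} or \emph{total} according as its multiplicity in $R$ is 1 or 2.
At a simple point $x\neq0$, because the three values of $x$ on a fibre sum to zero. At a total point $x=f=g=0$, and $g$ has a simple root.

Let $N$ be a T5 family. From $E=0$ we see that each point of $A$ is of one of four kinds:
\begin{itemize}
\item an \emph{ordinary point}, where $t_1\neq t_2$ and $P,Q\notin R$;
\item an \emph{edge}, where $t_1\ne t_2$ and $P,Q\in R$;
\item a \emph{diagonal point}, where $P=Q\notin R$;
\item a \emph{loop}, where $t_1=t_2$ and $P$ or $Q$ lies in $R$.
\end{itemize}
The \emph{weight} of a loop is the multiplicity in $R$ of its ramification point. Our main tool is the $\tau$-invariant holomorphic form
\[
\eta=\omega_1+\omega_2\quad\text{on }A,\qquad\text{where }\omega=x\,\Omega.
\]

\begin{lemma}\label{lem:loc}\textbf{(edges and loops)}
\begin{itemize}
\pt{a} At an edge, $w_1/w_2$ is a unit and $\eta/w_1$ is holomorphic.
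\pt{b} Over each branch value of $t$, exactly one family has a loop. This loop is unique up to $\tau$, and $\tau$ does not fix it.
\pt{c} Suppose the branch value is $0$ and the loop has weight 1. Up to $\tau$, we have $P\in R$ and $Q\notin R$. The functions $w_1,t_1,t_2$ have orders $1,2,1$, and $\eta$ does not vanish.
\pt{d} Suppose the branch value is $0$ and the loop has weight 2. Write $t=u^3$ and $x=\kappa u+\cdots$ on $C$. Then $u_2=\lambda u_1+\cdots$ with $\lambda^2+3\lambda+1=0$, and $\eta=\kappa^{-1}(1+\lambda^2)u_1du_1+\cdots$.
\end{itemize}
\end{lemma}

\begin{proof}
\claim{1} Near a point of $R$, the form $(6\omega-dw)/w$ is holomorphic.

We have $F_t\neq0$, $\omega=-x\,dx/F_t$ and $dt=w\,dx$. Differentiating $w=-F_x/F_t$ gives $dw=-6x\,dx/F_t$ modulo holomorphic multiples of $w$.

\claim{2} Assertion \textbf{a)} holds.

At an edge the equation $E=0$ reads
\begin{equation}\label{eq:edge}
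w_1+w_2=2w_1w_2\,\frac{x_1-x_2}{t_1-t_2},
\end{equation}
and the last factor is holomorphic. So $w_1/w_2$ is a unit and $d(w_1+w_2)/w_1$ is holomorphic. We conclude by claim 1.

\claim{3} Assertions \textbf{b)} and \textbf{c)} hold for a fibre $2P_0+P_0'$ with $P_0\ne P_0'$.

Let $\xi=x(P_0)$, so that $x(P_0')=-2\xi$ and $F_x(P_0')=9\xi^2$.
At $(P_0,P_0')$ we use the coordinates $(w_1,t_2)$. The equation becomes
\[
(t_1-t_2)(1+w_1p_2)=2w_1(x_1-x_2).
\]
It defines one smooth branch $t_2=-6\xi w_1+\cdots$. On this branch $\omega_1=\frac16dw_1+\cdots$ and $\omega_2=\frac43dw_1+\cdots$, so $\eta$ does not vanish.

At $(P_0,P_0)$ we write $t=u^2$ and $x=\xi+\kappa u+\cdots$ with $\kappa\ne0$.
The holomorphic function $2u_1u_2(t_1-t_2)E$ is divisible by $(u_1-u_2)^3$, and its form of lowest order is $\kappa(u_1-u_2)^3$. So the diagonal is the only branch through this point.

\claim{4} Assertions \textbf{b)} and \textbf{d)} hold for a fibre $3P_0$.

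The holomorphic function $3u_1^2u_2^2(t_1-t_2)E$ is divisible by $(u_1-u_2)^3$. Its form of lowest order is
\[
\kappa(u_1-u_2)^3(u_1^2+3u_1u_2+u_2^2).
\]
Besides the diagonal we get two smooth branches, and $\tau$ exchanges them. Finally, $\omega=\kappa^{-1}u\,du+\cdots$.
\end{proof}

\begin{proposition}\label{prp:loop}\textbf{(uniqueness of the family with loops)}

If $C$ is smooth, then exactly one T5 family has loops.
\end{proposition}

\begin{proof}
We count loops up to $\tau$. By Lemma~\ref{lem:loc}, the weights of the loops of all families sum to 12.
It therefore suffices to show that a family with a loop has total weight at least 7.

Choose $t$ such that $\infty$ is not a branch value. Suppose that $N$ has a loop over $t=0$ and that its other loops have total weight at most 5.
Choose a quintic form $\varphi$ with $\varphi(0)\ne0$ that vanishes at each of these other loops, to an order at least equal to its weight. We put
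\[
\Xi=\frac{\eta}{t_1-t_2}\left(\frac{\varphi(t_1)\,t_2}{F_x(P)}-\frac{\varphi(t_2)\,t_1}{F_x(Q)}\right).
\]
Both the bracket and $t_1-t_2$ are bihomogeneous of degree $(1,1)$, so $t=\infty$ plays no special role. The form $\Xi$ is $\tau$-invariant and descends to $\tilde N$.

\claim{1} The form $\Xi$ is holomorphic away from the loop over $0$.

This is clear at ordinary points.
Near a diagonal point, the bracket is holomorphic on $C\times C$ and vanishes on the diagonal, which has local equation $t_1-t_2$.
At edges we use Lemma~\ref{lem:loc}.a.
At another loop of weight 1, the difference $t_1-t_2$ has order 1 and both terms of the bracket vanish.
At another loop of weight 2, the difference has order 3 and both terms have order at least $6-2=4$.

\claim{2} The form $\Xi$ has a simple pole at the loop over $0$.

Suppose the weight is 1. By Lemma~\ref{lem:loc}.c, the two terms of the bracket have orders 0 and at least 2. Moreover $t_1-t_2$ has order 1, and $\eta$ does not vanish.

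Suppose the weight is 2. Then $F_x=3\kappa^2u^2+\cdots$, and Lemma~\ref{lem:loc}.d gives
\[
\Xi=\frac{\varphi(0)(1+\lambda^2)(\lambda^3-\lambda^{-2})}{3\kappa^3(1-\lambda^3)}\,\frac{du_1}{u_1}+\cdots.
\]
The coefficient is nonzero, because $\lambda$ is real and $|\lambda|\ne1$.

\smallskip
The map $A\to\tilde N$ is unramified at loops. So on $\tilde N$ the form $\Xi$ has exactly one pole, and this pole is simple. This contradicts the residue theorem.
\end{proof}

\section{Families without loops}

\begin{proposition}\label{prp:noloop}\textbf{(families without loops)}

If $C$ is smooth, then a T5 family has no loops if and only if it is a reflection family.
\end{proposition}

\begin{proof}
On a reflection family, $t_1=t_2$ happens only over $0$ and $\infty$. There $F_t=0$ by evenness, so $F_x\neq0$ by smoothness. Thus there are no loops.
Conversely, let $N$ be a family without loops.

\claim{1} We have $\eta=0$.

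Every point of $A$ with $P\in R$ is an edge. By Lemma~\ref{lem:loc}.a, the trace $\pi_{1*}\eta$ is a holomorphic form on $C$ that vanishes on the divisor $R$.
Since $\deg R=12>6$, this trace is zero. Therefore
\[
\int_A\eta\wedge\overline{\omega_1}=\int_C\pi_{1*}\eta\wedge\overline{\omega}=0.
\]
Applying $\tau$ gives the same for $\omega_2$. Adding the two identities, we get $\int_A\eta\wedge\overline\eta=0$, and the claim follows.

\smallskip
Let $\Lambda$ be the space of holomorphic forms $\alpha$ on $C$ such that $\alpha_1+\alpha_2=0$ on $A$. It contains $\omega$.
Let $\gamma$ be the genus of $\tilde N$. The forms $\eta_k=t_1^k\Omega_1+t_2^k\Omega_2$ for $k=0,1,2$ descend to holomorphic forms on $\tilde N$. Hence
\[
\Theta=\eta_0\eta_2-\eta_1^2=(t_1-t_2)^2\,\Omega_1\Omega_2
\]
is a nonzero holomorphic quadratic differential on $\tilde N$. In particular $\gamma\ge1$, and $\Theta$ has $4\gamma-4$ zeros. We now locate them.

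\claim{2} The image of a diagonal point is not a zero of $\Theta$.

Put the point at $t=0$, and subtract from $x$ its Taylor polynomial of degree 2. Then $x=ct^m+\cdots$ with $c\neq0$, and $3\le m\le6$ by B\'ezout's theorem.
For $m=3,4,5,6$, the form of lowest order of $(t_1-t_2)E$ is $c(t_1-t_2)^3$ times
\[
1,\qquad 2(t_1+t_2),\qquad 3t_1^2+4t_1t_2+3t_2^2,\qquad 2(t_1+t_2)(2t_1^2+t_1t_2+2t_2^2),
\]
respectively. So our branch is smooth, of the form $t_2=\lambda t_1+\cdots$.

If $\omega$ vanishes to order $k$ at the point, then claim 1 gives $1+\lambda^{k+1}=0$. The roots of the two quadratic factors above are not algebraic integers, so $\lambda=-1$.
There is only one branch with this slope, so it is stable under $\tau$.
Thus $s=t_1-t_2$ is a local parameter of $A$, and $s^2$ is one of $\tilde N$. The differential $\Theta$ is a unit times $(s\,ds)^2$, which proves the claim.

\claim{3} Each zero of $\Theta$ is represented by a point $(P,Q)$ such that every form in $\Lambda$ vanishes at $Q$ to at least the order of this zero.

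By claim 2 we may assume $t_1\neq t_2$. Then $A\to\tilde N$ is unramified, and $\Theta$ has order $e_1+e_2-2$, where $e_i$ is the ramification index of $\pi_i$.
In local parameters $u_1,u_2$ of $C$, the equation $E=0$ takes the form
\[
(\text{unit})\,u_1^{\mu_1}+(\text{unit})\,u_2^{\mu_2}=0.
\]
At an edge this follows from \eqref{eq:edge}, and $\mu_i\in\{1,2\}$ is the multiplicity in $R$.
At an ordinary point it follows by subtracting the bitangent conic from $x$. There $\mu_i+1\geq2$ is the order of contact of this conic with $C$, so $\mu_1+\mu_2\le4$.

If $\mu_1=\mu_2$, then $e_1=e_2=1$ and there is no zero.
Otherwise, after applying $\tau$, we have $\mu_1=1<\mu_2$. Then there is a single branch, with $e_1=\mu_2$ and $e_2=1$, and $\Theta$ has order $\mu_2-1$.
For $\alpha\in\Lambda$, the form $\alpha_2=-\alpha_1$ vanishes to order at least $e_1-1$. Since $e_2=1$, so does $\alpha$ at $Q$.

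\claim{4} Different zeros of $\Theta$ give different points $Q$ in claim 3.

Since there is a single branch at $(P,Q)$, it suffices to show that $Q$ determines $P$.
If $Q\notin R$, then the conic has contact at least 3 at $Q$, so it is the osculating conic. It meets $C$ with total multiplicity 6, so it has at most one other point of tangency.

Now let $Q\in R$. Then $Q$ is total and $P$ is simple. Choose the coordinate with $t(Q)=0$ and $t(P)=\infty$.
On the branch we have a local parameter $u$ with $t_2=u^3$, and $1/t_1$ has order 4.
For small $u\ne0$, we apply a substitution of the form $\mathrm{Id}+O(u^3)$ that moves $t_2$ to $0$ and $t_1$ to $\infty$.
Let $f_k,g_k,q_k,G_k$ be the coefficients of $t^k$ in $f,g,q,G_q$ after this substitution. They are functions of $u$ with the following properties.
\begin{itemize}
\item The $f_k$ and $g_k$ are constant up to $O(u^3)$, and $f_0(0)=0$.
\item The coefficients $q_0$ and $q_1$ are the value and the slope of $x$ at the second point of tangency. So they have orders $1$ and $-2$.
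\item The coefficient $q_2$ tends to the value of $x$ at $P$. This is nonzero, as $P$ is simple.
\end{itemize}
From $\eta=0$ and \eqref{eq:b} we obtain $q(t_1)b(t_2)=q(t_2)b(t_1)$. In the new coordinate $G_q=t^2b$, so this says $q_2G_2=q_0G_4$.
The contributions of $q^3$ and of $f_2$ cancel, and we are left with
\[
q_2(f_0q_2+f_1q_1+g_2)=q_0(f_3q_1+f_4q_0+g_4).
\]
The terms of order $-2$, $-1$ and $0$ in $u$ give successively $f_1(0)=0$, $f_3(0)=0$ and $g_2(0)=0$.

So $g$ has no $t^2$ term in a coordinate with $t(Q)=0$ and $t(P)=\infty$.
The substitution $t\mapsto t/(1+ct)$ replaces the coefficient $g_2$ by $g_2+5cg_1$, and $g_1\ne0$.
Hence at most one choice of the point at infinity has this property. This determines the fibre of $P$, and therefore $P\in R$ itself.

\claim{5} We have $\gamma=1$.

By claims 3 and 4, the base divisor of $\Lambda$ has degree at least $4\gamma-4$. Since $\omega\in\Lambda$, we get $4\gamma-4\le6$, so $\gamma\le2$.
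Then $\eta_0,\eta_1,\eta_2$ are linearly dependent, which means that $z\Omega\in\Lambda$ for some nonzero $z\in V$.
The common zeros of $\omega$ and $z\Omega$ lie on the conic $x=0$ and are cut out there by $g$ and $z$. They have total multiplicity at most 2. Thus $4\gamma-4\le2$.

\claim{6} The family $N$ is a reflection family.

By claim 5 there is a pencil of forms $z\in V$ with $z(t_1)\Omega_1+z(t_2)\Omega_2=0$.
If it had a base point, it would be $\langle l,tl\rangle$ with $l$ linear, and the two relations would force $t_1=t_2$.
So in a suitable coordinate the pencil is $\langle1,t^2\rangle$. Then $t_1^2=t_2^2$, that is, $t_2=-t_1$. We conclude by Lemma~\ref{lem:deg}.b.
\end{proof}

\section{Singular branching curves}

Suppose that $C$ is reducible. After adding a quadratic form to $x$, there are two cases.
Either $C$ consists of three conics $x=e_i$, or it consists of a conic $x=e$ and an irreducible quartic $x^2=h$.
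In the second case the binary quartic $h$ is not a square. The quartic curve is smooth, nodal or cuspidal according as the largest multiplicity of a root of $h$ is 1, 2 or 3.

\begin{proposition}\label{prp:red}\textbf{(reducible branching curves)}
\begin{itemize}
\pt{a} If $C$ consists of three conics, then $\Tfive(X)$ is the number of pairs of these conics that are not tangent. All T5 families are rational.
\pt{b} If $C$ consists of a conic and a smooth, nodal or cuspidal quartic, then $\Tfive(X)$ is $4$, $2$ or $1$, respectively. Of these families, $3$, $2$ or $1$ are rational.
\end{itemize}
\end{proposition}

\begin{proof}
A conic $x=q$ cannot be tangent at two points to a different conic. By Lemma~\ref{lem:tan}, the following two claims therefore cover all families.

\claim{1} Let $B:x=e$ be a conic component and let $B'$ be another component. If $B'$ is a conic tangent to $B$, then no T5 family is tangent to both. Otherwise there is exactly one, and it is birational to $B'$.

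Let $Q\in B'$ be general, and let $z\neq0$ and $z'$ be the value and the slope of $x-e$ at $Q$. There is exactly one $q$ that is tangent to $B'$ at $Q$ and for which $q-e$ is a square, namely
\[
q=e+\frac1z\Big(z+\frac{z'}2(t-t_2)\Big)^2.
\]
It is independent of $Q$ if and only if $B'$ is a conic $x=e'$ with $e'-e$ a square. This means that $B'$ is tangent to $B$.

Otherwise these forms $q$ sweep out an irreducible curve. The root $t_1$ of $q-e$ differs from $t_2$.
If $t_1$ were constant, then $\dot q$ would be a nonzero multiple of $(t-t_1)^2$, contradicting $\dot q(t_2)=0$.
By Lemma~\ref{lem:tan} we obtain a T5 family, and its general member determines $Q$.

\claim{2} The T5 families that are bitangent to the quartic correspond to the unordered factorizations $h=h_1h_2$ into coprime quadratic forms, up to scalars. They are rational.

For such a family $q^2-h$ is a square $a^2$, so $h=(q-a)(q+a)$. Hence the family has the form
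\[
q=\tfrac12(\lambda h_1+\lambda^{-1}h_2),\qquad a=\tfrac12(\lambda h_1-\lambda^{-1}h_2),\qquad\lambda\in\mathbf{C}^*,
\]
and it determines the factorization. If $h_1$ and $h_2$ have a common root, then every member passes through the singular point of the quartic.
If they are coprime, then the roots of $a$ are distinct and nonconstant, and Lemma~\ref{lem:tan}.b applies.

\smallskip
The number of coprime factorizations is 3, 1 or 0 when the quartic is smooth, nodal or cuspidal. Its geometric genus is then 1, 0 or 0. The proposition follows.
\end{proof}

\begin{proposition}\label{prp:sing}\textbf{(singular irreducible branching curves)}

If $C$ is irreducible and singular, then $\Tfive(X)\le6$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deg}.a we may assume $n\ge7$.

\claim{1} A family with $d(N)=1$ is a reflection family.

Here $A$ is the graph of an involution $\sigma$ of $\tilde C$. Consider the morphism $\tilde N\to\PP(V)=\PP^2$ given by $a=(t-t_1)(t-t_2)$.
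A line $a(t_0)=0$ pulls back to a divisor of degree 3. So either the image is a line, or the morphism is birational onto a cubic.

If the image is a line, then the forms $a$ lie in a pencil. This pencil has no base point, since $t_1$ and $t_2$ are nonconstant. So $t_2=-t_1$ in a suitable coordinate, and we are done.

Suppose that the image is a cubic. Let $P$ have multiplicity $\mu>0$ in $R$. The ramification index $e$ of $t$ at $P$ satisfies $\mu+1\le e\le3$.

If $t(\sigma P)\neq t(P)$, then $E=0$ shows that $\sigma P$ also has multiplicity $\mu$ in $R$. The cubic then has a branch of multiplicity at least $\mu+1$.
A cubic has at most one singular branch, and its multiplicity is 2. So such points contribute at most 2 to $n$.

The other points of $R$ are zeros of $t_1-t_2$, which is a nonzero section of a line bundle of degree 6 on $\tilde C$.
If $\sigma P=P$, then this section vanishes at $P$ to order at least $e\ge\frac32\mu$.
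If $\sigma P\neq P$, then $\mu=1$ and $\sigma P\notin R$, and the section vanishes at both $P$ and $\sigma P$.
So these points contribute at most $\frac23\cdot6=4$ to $n$. Altogether $n\le6$, a contradiction.

\claim{2} The proposition holds.

Claim 1 and Lemma~\ref{lem:deg} give $2\,\Tfive(X)\le n+r(X)$.
Let $k\geq1$ be the number of singular points of $C$. The genus of $\tilde C$ is at most $4-k$, so $n\le12-2k$ by the Hurwitz formula.
As $n\ge7$, the divisor $R$ meets at least 4 fibres, so $\Delta$ has at least 4 distinct roots. Also $g\neq0$, since $C$ is irreducible.

Proposition~\ref{prp:refl} now gives $r(X)\le4$. If $k=1$, then all reflections fix the image of the singular point in $\PP^1$, so $r(X)\le1$. In either case $n+r(X)\le12$.
\end{proof}

\begin{example}\label{exm:A8}\textbf{(three families and no reflection (index 168))}

The surface $y^2=x^3+(tx+1)^2$ has one singular point, which lies over $t=\infty$ and has type $A_8$.
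A reflection would fix $\infty$, and then $\Delta$ would have even order there. That order is 9, so $r(X)=0$.

The branching curve is parametrized by $x=-u^2$, $t=(1-u^3)/u^2$. For two parameters $u$ and $v$ we compute
\[
E=\frac{2(u-v)^2\big(2(u+v)^3-u^3v^3\big)}{(u^3+2)(v^3+2)(u+v+u^2v^2)}.
\]
Thus there are exactly three T5 families, given by $uv=c(u+v)$ with $c^3=2$. So the formula $1+r(X)$ does not extend to all irreducible branching curves.
\end{example}

\section{Classification of T5 families}

\begin{theorem}\label{thm:main}\textbf{(number of T5 families)}

Let $X$ be a weak Del Pezzo surface of degree one, with branching curve $C$.
\begin{itemize}
\pt{a} If $X$ is a Del Pezzo surface, then $\Tfive(X)=1+r(X)$. The values that occur are exactly $1,2,3,4,5$ and $7$.
\pt{b} If $C$ is reducible, then the numbers of T5 families and of rational T5 families are those in Table~\ref{tab:count}.
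\pt{c} In all cases $\Tfive(X)\le7$, with equality if and only if $X\cong X_*$.
\end{itemize}
\end{theorem}

\begin{proof}
For \textbf{a)}, there is one family with loops by Proposition~\ref{prp:loop}. There are $r(X)$ families without loops by Proposition~\ref{prp:noloop} and Lemma~\ref{lem:deg}.b. Proposition~\ref{prp:refl} gives the values.

Assertion \textbf{b)} is Proposition~\ref{prp:red}, once the Dynkin types are read off from the intersections of the components.
Two smooth branches with contact $k$ form an $A_{2k-1}$. Three conics through a point form a $D_4$, or a $D_6$ if two of them are tangent there.
A conic through the node of the quartic gives $D_4$, $D_6$ or $D_8$, for intersection multiplicity 2, 3 or 4. A conic through the cusp gives $D_5$ or $E_7$, for multiplicity 2 or 3.
We list the resulting types that are root subsystems of $E_8$.

Assertion \textbf{c)} follows from \textbf{a)} and Propositions \ref{prp:refl}, \ref{prp:red} and \ref{prp:sing}.
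\end{proof}

\section{Applications of the classification}

We use the following results of \cite{L1} (Proposition 8, Theorem 10 and Table 18).
A Del Pezzo surface of degree one has 2160 families of type T2 and 240 of type T4.
A weak Del Pezzo surface of degree one that contains a $(-2)$-curve has at most 1458 families of type T2, and at most $2\cdot240$ of type T4.
A weak Del Pezzo surface of degree between 2 and 8 has at most 127 minimal families.

\begin{theorem}\label{thm:max}\textbf{(largest number of minimal families)}

Let $X\not\cong\PP^2$ be a weak Del Pezzo surface, polarized by a positive multiple of $-K$.
\begin{itemize}
\pt{a} If $X$ is a Del Pezzo surface of degree one, then it has exactly $2401+r(X)$ minimal families.
\pt{b} The surface $X$ has at most $2407$ minimal families, with equality if and only if $X\cong X_*$.
\end{itemize}
\end{theorem}

\begin{proof}
In case \textbf{a)} the number is $2160+240+1+r(X)$ by Theorem~\ref{thm:main}. On any other surface it is at most $1458+480+6<2407$. We conclude by Proposition~\ref{prp:refl}.
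\end{proof}

Let $Y\subset\PP^m$ be a surface that is not isomorphic to the plane. Let $b(Y)$ be the number of base points of a birational map $\PP^2\dashrightarrow Y$, or $0$ if there is no such map.
Proposition 13 of \cite{L1} bounds the number of minimal families of $Y$ by $\max(2412,b(Y))$. The constant enters there only as a bound for weak Del Pezzo surfaces other than the plane.
By Theorem~\ref{thm:max} the bound improves to
\[
\max(2407,\,b(Y)).
\]
The constant 2407 is optimal. Indeed, $X_*$ is a blow-up of the plane in 8 points, and its embedding in $\PP^6$ by $|-3K|$ has 2407 minimal families.

\section{Tables}

\begin{tab}\label{tab:count}\textbf{(T5 families for reducible branching curves)}
\begin{itemize}
\item The number after a Dynkin type is its index in Table 18 of \cite{L1}.
\item Each type in the first block belongs to two Weyl classes. We mean the class with reducible branching curve (see \cite{L2}).
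\item The column T5R counts the rational T5 families.
\item The last column gives the T5 entry in \cite{L1}, for comparison.
\end{itemize}
\begin{center}\small
\begin{tabular}{|p{3.1cm}|p{7.4cm}||c|c||c|}
\hline
branching curve & Dynkin type (index) & T5 & T5R & \cite{L1}\\\hline\hline
conic and smooth quartic &
$4A_1$ (108), $A_3+2A_1$ (118), $2A_3$ (131), $A_5+A_1$ (135), $A_7$ (153) & 4 & 3 & 4\\\hline
conic and nodal quartic &
$5A_1$ (114), $A_3+3A_1$ (128), $D_4+2A_1$ (137), $2A_3+A_1$ (146), $A_5+2A_1$ (149), $D_4+A_3$ (155), $D_6+A_1$ (158), $A_7+A_1$ (167), $D_8$ (173) & 2 & 2 & 4\\\hline
conic and cuspidal quartic &
$A_2+4A_1$ (125), $A_3+A_2+2A_1$ (145), $D_5+2A_1$ (156), $A_5+A_2+A_1$ (166), $D_5+A_3$ (171), $E_7+A_1$ (175) & 1 & 1 & 4\\\hline
three conics, no tangent pair &
$6A_1$ (124), $D_4+3A_1$ (154), $2D_4$ (170) & 3 & 3 & 3\\\hline
three conics, one tangent pair &
$A_3+4A_1$ (144), $D_6+2A_1$ (172) & 2 & 2 & 3\\\hline
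three conics, two tangent pairs &
$2A_3+2A_1$ (164) & 1 & 1 & 3\\\hline
\end{tabular}
\end{center}
\end{tab}

\end{document}
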